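# Sharp Level of the Median $p$-Value under Arbitrary Gaussian Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median of several dependent $p$-values is usually doubled before it is reported, and under arbitrary dependence the factor two cannot be reduced. We determine how much of this factor is needed when the test statistics are jointly Gaussian with an unrestricted correlation matrix. First, for one-sided tests no correction is needed at any level up to $1/2$, so the medians of the endpoints of confidence intervals keep the nominal coverage. Second, for two-sided tests the uncorrected median can be anticonservative at every level, even with nonnegative correlations. Third, and this is the main result, its level for two-sided tests is at most $\{1+o(1)\}u$ as the nominal level $u$ tends to zero, uniformly over the number of tests, their weights and their correlations. The sharp small-level factor is therefore one. The proof holds one statistic fixed, puts the others in a random order, and applies Gaussian isoperimetry to the cells of a hyperplane arrangement. Finally, Rüger's factor $m/k$ for the $k$th smallest of $m$ $p$-values is asymptotically sharp under Gaussian dependence if and only if $k$ divides $m$.

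## 1. Introduction

Many analyses produce several $p$-values for one hypothesis from the same data. Repeated sample splitting is a leading example, and multiple imputation is another. The median is a popular summary because a few unlucky repetitions cannot move it much (van de Wiel et al., 2009; Meinshausen et al., 2009; Eekhout et al., 2017). Its level is hard to assess, since the $p$-values are strongly dependent and the dependence is rarely known.

Without assumptions on the dependence, the answer is classical. Rüger (1978) showed that the $k$th smallest of $m$ valid $p$-values is valid after multiplication by $m/k$, and that no smaller factor works; see also Vovk and Wang (2020). For the median the factor is about two. It reappears in tests based on multiple splits (DiCiccio et al., 2020), in the generalized familywise error rate (Lehmann and Romano, 2005), and in the coverage $1-2\alpha$ of a majority vote among confidence sets (Gasparin and Ramdas, 2024). Chernozhukov et al. (2025) remove it under a concentration condition on the estimates across splits, and Guo and Shah (2025) calibrate the aggregate by subsampling.

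In applications the statistics are often jointly normal in large samples, which raises the question of how much of the factor Gaussian dependence requires. For $k=1$, the sharp level is due to Šidák (1967) in the two-sided case and to Mulgund (2026) in the one-sided case; see also Jin et al. (2026). Those results concern a convex acceptance region, and the acceptance region of the median is not convex. The same obstacle arises for the two-sided Simes test, for which Zhang (2026) treats special correlation structures. The closest work on the median is van de Wiel et al. (2009), who bounded its level under several sets of assumptions, some of them Gaussian. We know of no earlier result that gives the sharp factor for two-sided $p$-values under an arbitrary correlation matrix.

Here we show that the sharp factor is one for every order statistic beyond the midpoint, that is, for $k>m/2$. This holds exactly for one-sided tests. For two-sided tests it holds in the small-level limit, uniformly in $m$, and we show that exactness fails. The one-sided statement is a short consequence of Gaussian isoperimetry, and we make no strong claim of priority for it. Our main contributions are Theorems 2–4.

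Section 2 sets up the problem and treats one-sided tests. Section 3 treats two-sided tests, and Section 4 general order statistics. Section 5 covers Studentized and asymptotically Gaussian statistics, and Section 6 lists what remains open. All proofs are in the Supplementary Material.

## 2. Notation, Worst-Case Levels, and One-Sided Tests

### 2.1. Notation and Problem Formulation

Let $Z=(Z_1,\ldots,Z_m)^\top$ be a centered Gaussian vector with correlation matrix $R$ and unit variances. The matrix $R$ may be singular. Write $\varphi$ and $\bar\Phi$ for the standard normal density and survival function.

The one-sided $p$-values are $P_i=\bar\Phi(Z_i)$, and the two-sided ones are $P_i=2\bar\Phi(|Z_i|)$. Their order statistics are $P_{(1)}\le\cdots\le P_{(m)}$. With $s=1$ for one-sided and $s=2$ for two-sided tests, define

$$
\ell_s(m,k,u)=\sup_R\Pr\{P_{(k)}\le u\},\qquad c_s(m,k)=\limsup_{u\downarrow0}\frac{\ell_s(m,k,u)}{u}.
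$$

Rüger's bound is $\ell_s(m,k,u)\le mu/k$. Identical statistics give $\ell_s(m,k,u)\ge u$.

We also allow weights $w_1,\ldots,w_m>0$ with sum one, and put $w(S)=\sum_{i\in S}w_i$. The *majority test* rejects when the individual tests that reject have total weight greater than $1/2$. For equal weights, it rejects when $P_{(k)}\le u$ with $k=\lfloor m/2\rfloor+1$, up to a null event.

### 2.2. Median $p$-Value for One-Sided Tests

Any two majorities share a member. As a result, the rejection region lies far from its reflection through the origin, and isoperimetry bounds its measure.

**Theorem 1.** For every $m$, all weights, every $R$ and every $z\ge0$,

$$
\Pr\big[w\{i:Z_i>z\}>1/2\big]\le\bar\Phi(z).
$$

In particular, $\ell_1(m,k,u)=u$ whenever $k>m/2$ and $0<u\le1/2$.

By monotonicity, the bound also holds when the statistics have nonpositive means. Using it in both directions gives a confidence interval.

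**Corollary 1.** Let $\hat\vartheta_i=\vartheta+\sigma_iZ_i$ with known $\sigma_i>0$, let $2\bar\Phi(z)=\alpha\in(0,1)$, and let $k>m/2$. Let $L$ be the $k$th largest of the values $\hat\vartheta_i-z\sigma_i$, and $U$ the $k$th smallest of the values $\hat\vartheta_i+z\sigma_i$. Then $\Pr(L\le\vartheta\le U)\ge1-\alpha$ for every $R$.

## 3. Median $p$-Value for Two-Sided Tests

Throughout this section $u=2\bar\Phi(z)$, and the rejection event is

$$
A=\big\{w\{i:|Z_i|>z\}>1/2\big\}.
$$

Two majorities still share a member, but that member can now reject in opposite directions in the two cases. The argument behind Theorem 1 therefore breaks down.

### 3.1. Failure of Exact Validity

**Theorem 2.** Let $u\in(0,1)$, and let $d$ be an integer with $d\ge(\pi/2)(z+0.61)^2$. Then

$$
\ell_2(2d+1,\,d+1,\,u)>u.
$$

The strict inequality is attained by a correlation matrix with nonnegative entries.

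At $u=0.05$, the theorem applies to the median of $23$ tests. In the example, all statistics but one are nearly identical. The remaining statistic breaks ties, and it is chosen so that it tends to reject exactly when a tie occurs.

### 3.2. The Sharp Factor, Uniformly in the Number of Tests

The next theorem shows that this excess is of lower order, however many tests there are.

**Theorem 3.** There is an absolute constant $C$ such that, for every $m$, all weights, every $R$ and every $z\ge2$,

$$
\Pr(A)\le u\left\{1+C\,\frac{(\log z)^{3/2}}{z}\right\}.
$$

Consequently,

$$
\lim_{u\downarrow0}\ \sup_{m\ge1}\ \max_{m/2<k\le m}\ \frac{\ell_2(m,k,u)}{u}=1 .
$$

Uniformity in $m$ is the main difficulty. Two independent groups of identical statistics, each of weight exactly $1/2$, cast at least half of the votes with probability about $2u$. When $m$ is large, an arbitrarily small fraction of the tests can break such a tie. A bound on the expected number of stray rejections is therefore not enough.

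The proof compares the weight of the stray rejections with the weight of another set, without estimating either one. It has two steps. We first show that all tests that matter for $A$ are strongly correlated up to sign. We then hold one of them fixed above $z$. Among the tests close to it, those below $-z$ are shown to be outweighed by those just below $z$. Lowering the threshold slightly thus turns a two-sided majority into a one-sided one, and Theorem 1 applies.

**Remark 1.** Our constant $C$ is large, and Theorem 3 is not meant as a numerical calibration at conventional levels. Corollary 1 gives a two-sided procedure with a guarantee at every level.

### 3.3. Special Case: Majority Vote among Confidence Intervals

In the setting of Corollary 1, let $m$ be odd and $k=(m+1)/2$. The majority-vote set consists of the points that lie in at least $k$ of the intervals $\hat\vartheta_i\pm z\sigma_i$. It is contained in $[L,U]$, and it misses $\vartheta$ exactly when $A$ occurs. Theorems 2 and 3 give the following.

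**Corollary 2.** As $\alpha\downarrow0$, the majority-vote set has coverage at least $1-\{1+o(1)\}\alpha$, uniformly in $m$ and $R$. For every $\alpha\in(0,1)$, there are $m$ and $R$ for which its coverage is less than $1-\alpha$.

## 4. General Order Statistics

We next determine when Rüger's factor can be improved.

**Theorem 4.** Let $s\in\{1,2\}$ and $1\le k\le m$. Then

$$
\lfloor m/k\rfloor\le c_s(m,k)\le m/k .
$$

Moreover:

1. $c_s(m,k)=m/k$ if and only if $k$ divides $m$;
2. $c_s(m,k)=1$ if and only if $k>m/2$.

Thus the choice between the two middle order statistics matters when $m$ is even. The lower one needs the full factor two, while the upper one has factor one.

## 5. Extension to Studentized and Asymptotically Gaussian Statistics

**Corollary 3.** Let $k>m/2$ and $t\ge0$.

1. If $S>0$ is independent of $Z$, then $\Pr[\#\{i:Z_i/S>t\}\ge k]\le\Pr(Z_1/S>t)$.
2. If $(T_{n1},\ldots,T_{nm})$ converges in distribution to $Z$, then $\limsup_n\Pr[\#\{i:T_{ni}\ge t\}\ge k]\le\bar\Phi(t)$.

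The first part covers one-sided $t$-tests with a common variance estimate. The second covers a fixed number of sample splits with jointly asymptotically normal statistics. Their limiting correlations need not be known or estimated.

## 6. Discussion

Under Gaussian dependence, the factor two for the median is unnecessary for one-sided tests, and asymptotically unnecessary for two-sided tests. Two questions are not settled here.

The first is the order of the two-sided excess. Theorem 2 shows that it is positive and Theorem 3 that it is $o(u)$, but we do not expect our rate to be sharp.

The second is the value of $c_s(m,k)$ when $k<m/2$ and $k$ does not divide $m$. We have shown only that it lies in $[\lfloor m/k\rfloor,\,m/k)$. We conjecture that it equals $\lfloor m/k\rfloor$.

---

# Supplementary Material

Appendix A1 collects Gaussian estimates and proves Theorem 1 and Corollaries 1 and 3. Appendices A2, A3 and A4 prove Theorems 2, 3 and 4.

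## A1. Gaussian Estimates and One-Sided Tests

Write $Z_i=\langle n_i,G\rangle$, where the $n_i\in\mathbb R^m$ are unit vectors and $G$ has the standard Gaussian law $\gamma$. For a Borel set $B$ and $h>0$, let $B^h$ be its open $h$-neighborhood. We use two published results.

* **Isoperimetry** (Borell, 1975; Sudakov and Tsirelson, 1978). If $\gamma(B)=\bar\Phi(t)$, then $\gamma(B^h)\ge\bar\Phi(t-h)$.
* **Concentration** (Boucheron et al., 2013, Theorem 5.6). If $f$ is $\sigma$-Lipschitz, then $\Pr\{|f(G)-\mathbb Ef(G)|>r\}\le2\exp\{-r^2/(2\sigma^2)\}$.

The normal hazard rate satisfies $t\le\varphi(t)/\bar\Phi(t)\le t+1$ for $t\ge0$. Integrating gives

$$
e^{-(t'-t)(t'+1)}\le\frac{\bar\Phi(t')}{\bar\Phi(t)}\le e^{-(t'^2-t^2)/2}\qquad(0\le t\le t').\tag{A1}
$$

Part (a) of the next lemma is the Gaussian form of a familiar argument that deduces an isodiametric inequality from an isoperimetric one. See Ahlswede and Katona (1977) for the Hamming cube.

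**Lemma A1.** Let $r>0$, and suppose that $|x+y|\ge2r$ for all $x,y\in B$. Then:

(a) $\gamma(B)\le\bar\Phi(r)$;

(b) $\gamma(B)\le e^{-hr/2}\gamma(B^h)$ for $0<h\le r$.

*Proof.* We may assume that $\gamma(B)>0$. The sets $B^r$ and $-B^r$ are disjoint and have the same measure, so $\gamma(B^r)\le1/2$. Write $\gamma(B)=\bar\Phi(t)$. Isoperimetry gives $t\ge r$, which is (a). By isoperimetry and (A1),

$$
\frac{\gamma(B)}{\gamma(B^h)}\le\frac{\bar\Phi(t)}{\bar\Phi(t-h)}\le e^{-h(t-h/2)}\le e^{-hr/2}.\qquad\square
$$

**Proof of Theorem 1.** Let $z>0$ and $B=\{x:w\{i:\langle n_i,x\rangle>z\}>1/2\}$. For $x,y\in B$, the two majorities share an index $i$. Hence $|x+y|\ge\langle n_i,x+y\rangle>2z$, and Lemma A1(a) gives $\gamma(B)\le\bar\Phi(z)$. The case $z=0$ follows by letting $z\downarrow0$. Identical statistics attain the bound. $\square$

**Proof of Corollary 1.** The event $L>\vartheta$ means that at least $k$ of the $Z_i$ exceed $z$. The event $U<\vartheta$ means that at least $k$ of the $-Z_i$ exceed $z$. By Theorem 1, each has probability at most $\alpha/2$. $\square$

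**Proof of Corollary 3.** For the first part, condition on $S$ and apply Theorem 1 with $z=tS$. For the second, the set $\{x:\#\{i:x_i\ge t\}\ge k\}$ is closed and $\Pr(Z_i=t)=0$ for each $i$. The portmanteau theorem and Theorem 1 give the claim. $\square$

We also need a bound for pairs. For one-sided tests, put $\rho_{ij}=|n_i-n_j|$, $E_i=\{Z_i>z\}$ and $u=\bar\Phi(z)$. For two-sided tests, put

$$
\rho_{ij}=\min\{|n_i-n_j|,\ |n_i+n_j|\},\qquad E_i=\{|Z_i|>z\},\qquad u=2\bar\Phi(z).
$$

In both cases $\rho$ satisfies the triangle inequality. In the two-sided case, $|\langle n_i,n_j\rangle|=1-\rho_{ij}^2/2$, and changing the sign of any $n_i$ changes neither $\rho$ nor the events $E_i$.

**Lemma A2.** For $z>0$, $\Pr(E_i\cap E_j)\le2u\exp(-z^2\rho_{ij}^2/8)$.

*Proof.* In the two-sided case, $E_i\cap E_j$ implies $|Z_i+Z_j|>2z$ or $|Z_i-Z_j|>2z$. Both variables have variance at most $4-\rho_{ij}^2$. The probability is therefore at most $4\bar\Phi\{2z(4-\rho_{ij}^2)^{-1/2}\}$, and (A1) gives the bound. In the one-sided case, use only $Z_i+Z_j>2z$. $\square$

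## A2. Failure of Exact Validity for Two-Sided Tests

**Proof of Theorem 2.** Let $W,\xi_1,\ldots,\xi_d$ be independent standard normal variables, and let $0<\varepsilon<1/2$. The $2d+1$ statistics are $d$ copies of $W$, together with

$$
V_j=\sqrt{1-\varepsilon^2}\,W+\varepsilon\xi_j\quad(1\le j\le d),\qquad H=d^{-1/2}\sum_{j=1}^d\xi_j .
$$

They have unit variances and nonnegative correlations. Give them equal weights.

If $|H|>z$, a majority rejects as soon as $W>z$ or $\min_jV_j>z$. If $|H|\le z$, a majority rejects as soon as $W>z$ and $\max_jV_j>z$. Thus $A$ occurs when $W>\tau_\varepsilon(\xi)$, where

$$
\tau_\varepsilon(\xi)=\begin{cases}\min\Big\{z,\ \dfrac{z-\varepsilon\min_j\xi_j}{\sqrt{1-\varepsilon^2}}\Big\},&|H|>z,\\[3mm]\max\Big\{z,\ \dfrac{z-\varepsilon\max_j\xi_j}{\sqrt{1-\varepsilon^2}}\Big\},&|H|\le z.\end{cases}
$$

Since $A$ is invariant under $(W,\xi)\mapsto-(W,\xi)$,

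$$
\Pr(A)=2\Pr(A,\ W>0)\ge2\,\mathbb E\,\bar\Phi(\max\{\tau_\varepsilon(\xi),0\}).
$$

As $\varepsilon\downarrow0$, the quotient $(z-\tau_\varepsilon)/\varepsilon$ is bounded in absolute value by a constant multiple of $z+|\xi|$, and it converges to

$$
T(\xi)=(\min_j\xi_j)_+\,\mathbf 1(|H|>z)-(-\max_j\xi_j)_+\,\mathbf 1(|H|\le z).
$$

Dominated convergence gives

$$
\Pr(A)\ge u+2\varepsilon\varphi(z)\,\mathbb ET(\xi)+o(\varepsilon).
$$

It remains to show that $\mathbb ET(\xi)>0$. Replace $\xi$ by $-\xi$ in the second term of $T$. With $H^*=d^{-1/2}\sum_j|\xi_j|$, this gives

$$
\mathbb ET(\xi)=2^{-d}\,\mathbb E\Big[\min_j|\xi_j|\,\{2\cdot\mathbf 1(H^*>z)-1\}\Big].
$$

Increasing functions of independent variables have nonnegative covariance (Harris, 1960). Hence

$$
\mathbb ET(\xi)\ge2^{-d}\,\mathbb E\big(\min_j|\xi_j|\big)\,\{2\Pr(H^*>z)-1\}.
$$

The variable $H^*$ has mean $\sqrt{2d/\pi}\ge z+0.61$ and variance $1-2/\pi<0.61^2$. Cantelli's inequality gives $\Pr(H^*\le z)<1/2$. Thus $\mathbb ET(\xi)>0$, and $\Pr(A)>u$ for all small $\varepsilon$. $\square$

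## A3. The Uniform Bound for Two-Sided Tests

In this appendix we use the two-sided $\rho$ and $E_i$, and we identify $A$ with the corresponding symmetric subset of $\mathbb R^m$. The proof of Theorem 3 rests on three lemmas.

The first reduces a comparison of weights to a statement about a fixed ordering. It uses the random-minimum identity familiar from min-wise hashing (Broder, 1997). Given an ordering of an index set, say that $S_1$ *leads* $S_0$ if $S_1$ is nonempty and its first element comes before every element of $S_0$.

**Lemma A3.** Let $S_0$ and $S_1$ be disjoint random subsets of $I\subseteq\{1,\ldots,m\}$. Suppose that $\Pr(S_1\text{ leads }S_0)\le\eta$ for every deterministic ordering of $I$. Then $\Pr\{w(S_1)>w(S_0)\}\le2\eta$.

*Proof.* Order $I$ by exponential variables with rates $w_i$, independent of each other and of the two sets. The probability that $S_1$ leads $S_0$ is still at most $\eta$. Given the two sets, with $S_1$ nonempty, it equals $w(S_1)/\{w(S_1)+w(S_0)\}$. This exceeds $1/2$ whenever $w(S_1)>w(S_0)$. $\square$

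The second lemma shows that two well-separated tests cannot both be likely to come with a majority.

**Lemma A4.** If $z>0$ and $\rho_{ab}\ge\theta>0$, then

$$
\Pr(A\mid E_a)\,\Pr(A\mid E_b)\le44\exp(-\theta^4z^2/18432).
$$

*Proof.* Put $r=\theta^2z/48$, so that the bound reads $44e^{-r^2/8}$. We may assume that $r\ge1$, since otherwise the bound exceeds one. Also $r\le z/24$, because $\theta^2\le2$.

*Step 1: two conditioned samples.* Let $X$ and $Y$ be independent, with the laws of $G$ given $Z_a>z$ and given $Z_b>z$. By the symmetry of $A$, the product to be bounded is $\Pr(X\in A,\ Y\in A)$. We can write

$$
X=G+(z+\Delta)n_a,\qquad Y=G'+(z+\Delta')n_b,
$$

with $G$ and $G'$ standard Gaussian. Here $\Delta=Q-z-\langle n_a,G\rangle$, where $Q$ is independent of $G$ and is standard normal conditioned to exceed $z$. The variable $\Delta'$ is defined in the same way. By (A1),

$$
\Pr(|\Delta|>r)\le\Pr(Q-z>r/2)+\Pr(|\langle n_a,G\rangle|>r/2)\le3e^{-r^2/8},
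$$

and the same holds for $\Delta'$.

Let $S_1$ be the set of indices $j$ for which both $|\langle n_j,X\rangle|$ and $|\langle n_j,Y\rangle|$ exceed $z$. Let $S_0$ be the set for which neither does. If $X,Y\in A$, the two majorities have weights summing to more than one, so $w(S_1)>w(S_0)$. By Lemma A3, it suffices to prove, for a fixed ordering, that

$$
\Pr(S_1\text{ leads }S_0)\le22e^{-r^2/8}.\tag{A2}
$$

*Step 2: a deterministic initial segment.* Let $J_a=\{j:\rho_{jb}\ge\theta/2\}$, and let $J_b$ be its complement. The triangle inequality gives $\rho_{ja}>\theta/2$ for $j\in J_b$. After sign changes, which leave $n_a$ and $n_b$ unaltered, we have

$$
\begin{aligned}
&\langle n_j,n_a\rangle\ge0,\quad|\langle n_j,n_b\rangle|\le1-\theta^2/8&&(j\in J_a),\\
&\langle n_j,n_b\rangle\ge0,\quad|\langle n_j,n_a\rangle|\le1-\theta^2/8&&(j\in J_b).
\end{aligned}
$$

For an initial segment $K$ of the ordering and $c\in\{a,b\}$, define

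$$
M_c(x)=\max\big(\{0\}\cup\{\langle n_j,x\rangle:j\in K\cap J_c\}\big),\qquad\mu_c=\mathbb EM_c(G).
$$

Take the shortest $K$ with $\max(\mu_a,\mu_b)\ge3r$. If there is none, take all indices. Adding one index increases each mean by less than one, so $\mu_a,\mu_b\le3r+1\le4r$.

The functions $M_c$ are $1$-Lipschitz. Outside an event of probability at most

$$
16e^{-r^2/2}+6e^{-r^2/8}\le22e^{-r^2/8},
$$

the eight variables $M_c(\pm G)$ and $M_c(\pm G')$ are within $r$ of their means, and $|\Delta|,|\Delta'|\le r$. We work outside that event. In particular,

$$
|\langle n_j,G\rangle|\le5r,\qquad|\langle n_j,G'\rangle|\le5r\qquad(j\in K).
$$

*Step 3: $S_1$ does not lead.* For $j\in K\cap J_a$,

$$
|\langle n_j,Y\rangle|\le5r+(1-\theta^2/8)z+r=z.\tag{A3}
$$

In the same way, $|\langle n_j,X\rangle|\le z$ for $j\in K\cap J_b$. Thus $K\cap S_1$ is empty.

If $K$ contains all indices, then $S_1$ is empty and does not lead. Otherwise $\mu_a\ge3r$ or $\mu_b\ge3r$. The two cases are symmetric, so suppose the first. Then $M_a(-G)\ge2r$, so some $j\in K\cap J_a$ has $-5r\le\langle n_j,G\rangle\le-2r$. Since $0\le(z+\Delta)\langle n_j,n_a\rangle\le z+r$, we obtain

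$$
-z\le-5r\le\langle n_j,X\rangle\le z-r.
$$

Together with (A3), this shows that $j\in S_0$. It comes before every element of $S_1$, which proves (A2). $\square$

The third lemma holds one statistic fixed, and compares the rejections of the opposite sign with the near misses.

**Lemma A5.** Let $z\ge1$, $0<\delta\le z/4$ and $0<\sigma\le1/4$. Suppose that $|n_j-n_a|\le\sigma$ for every $j\in I$. Put

$$
S_1=\{j\in I:Z_j<-z\},\qquad S_0=\{j\in I:z-\delta<Z_j\le z\}.
$$

Then, for every $t\in[z,9z/8]$,

$$
\Pr\{w(S_1)>w(S_0)\mid Z_a=t\}\le6\exp\Big(-\frac{\delta z}{16\sigma^2}\Big).
$$

*Proof.* Put $\beta_j=\langle n_j,n_a\rangle\in[31/32,1]$ and $e_j=n_j-\beta_jn_a$, so that $|e_j|\le\sigma$. Given $Z_a=t$, the variables $Z_j$ have the joint law of $\beta_jt+\langle e_j,G\rangle$. We use this representation.

Put $t_j=z-\delta/2-\beta_jt$. Then $|t_j|\le z/4$, and

$$
j\in S_1\ \Longrightarrow\ \langle e_j,G\rangle<-3z/2,\qquad\qquad j\in I\setminus S_0\ \Longrightarrow\ |\langle e_j,G\rangle-t_j|\ge\delta/2.\tag{A4}
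$$

*Step 1: a deterministic initial segment.* Fix an ordering of $I$. For an initial segment $K$, let

$$
M(x)=\max\big(\{0\}\cup\{-\langle e_j,x\rangle:j\in K\}\big),\qquad\mu=\mathbb EM(G).
$$

Take the shortest $K$ with $\mu\ge z$, or $K=I$ if there is none. Then $\mu\le z+\sigma\le5z/4$. Since $M$ is $\sigma$-Lipschitz, $|M(G)-\mu|\le z/4$ outside an event of probability at most $2\exp\{-z^2/(32\sigma^2)\}$.

Suppose that $|M(G)-\mu|\le z/4$ and that $S_1$ leads $S_0$. Then $M(G)\le3z/2$, so $K\cap S_1$ is empty by (A4). As $S_1$ is nonempty, $K\ne I$. Therefore $\mu\ge z$ and $M(G)\ge3z/4$. As $S_1$ leads, $K\cap S_0$ is also empty. By (A4), $G$ belongs to

$$
B=\big\{x:\ M(x)\ge3z/4,\ \ |\langle e_j,x\rangle-t_j|\ge\delta/2\text{ for all }j\in K\big\}.
$$

*Step 2: the measure of $B$.* Split $B$ into finitely many pieces $B_\omega$, according to the signs of $\langle e_j,x\rangle-t_j$ for $j\in K$.

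Let $x,y$ lie in the same piece. Some $j\in K$ has $\langle e_j,x\rangle\le-3z/4<t_j$. Since $y$ has the same signs, $\langle e_j,y\rangle<t_j\le z/4$. Hence

$$
\sigma|x+y|\ge|\langle e_j,x+y\rangle|\ge z/2.
$$

Lemma A1 thus applies to each piece with $r=z/(4\sigma)$.

Take $h=\delta/(2\sigma)\le r$. Moving a point of $B$ by less than $h$ changes none of its signs, so the sets $B_\omega^h$ are disjoint. By Lemma A1(b),

$$
\gamma(B)\le e^{-hr/2}\sum_\omega\gamma(B_\omega^h)\le\exp\Big(-\frac{\delta z}{16\sigma^2}\Big).
$$

Since $\delta\le z/4$, the two steps show that $S_1$ leads $S_0$ with probability at most $3\exp\{-\delta z/(16\sigma^2)\}$. Lemma A3 completes the proof. $\square$

**Proof of Theorem 3.** Markov's inequality gives $\Pr(A)\le2u$. After enlarging $C$, it is therefore enough to treat $z$ above an absolute constant. Put

$$
\theta=\frac{16(\log z)^{1/4}}{\sqrt z},\qquad\sigma=3\theta,\qquad\delta=\frac{16\sigma^2\log z}{z}.
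$$

For large $z$, these values satisfy the conditions of Lemma A5.

On any event $F\subseteq A$ we have $\sum_aw_a\mathbf 1_{E_a}>1/2$. Hence

$$
\Pr(F)\le2u\sum_aw_a\Pr(F\mid E_a).\tag{A5}
$$

*Step 1: the relevant tests form one cluster.* Call $a$ *active* if $\Pr(A\mid E_a)\ge1/z$. With our choice of $\theta$, the bound in Lemma A4 is at most $44z^{-3}$, which is less than $z^{-2}$ for $z>44$. Any two active indices $a,b$ therefore satisfy $\rho_{ab}<\theta$.

If no index is active, (A5) gives $\Pr(A)\le2u/z$, and we are done. Otherwise fix an active index $a_0$. Change signs so that $|n_j-n_{a_0}|=\rho_{ja_0}$ for all $j$, and let $I=\{j:\rho_{ja_0}\le2\theta\}$. For every active $a$,

$$
|n_j-n_a|\le3\theta=\sigma\quad(j\in I),\qquad\rho_{ja}>\theta\quad(j\notin I).\tag{A6}
$$

*Step 2: two one-sided majorities.* Define

$$
A^\pm=\big\{w\{j\in I:\pm Z_j>z-\delta\}>w(I)/2\big\},\qquad F=A\setminus(A^+\cup A^-).
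$$

Apply Theorem 1 to the tests in $I$, with their weights normalized. Together with (A1), this gives

$$
\Pr(A^+)+\Pr(A^-)\le2\bar\Phi(z-\delta)\le u\,e^{\delta(z+1)}.\tag{A7}
$$

*Step 3: the remainder.* For an inactive index $a$, we have $\Pr(F\mid E_a)<1/z$. Now let $a$ be active. Since $F$ is symmetric, $\Pr(F\mid E_a)=\Pr(F\mid Z_a>z)$.

On $F\cap\{Z_a>z\}$, at least one of the following holds:

1. $w\{j\notin I:|Z_j|>z\}>w(I^c)/2$;
2. $Z_a>9z/8$;
3. $z<Z_a\le9z/8$ and $w\{j\in I:Z_j<-z\}>w\{j\in I:z-\delta<Z_j\le z\}$.

Indeed, suppose that all three fail. Because $A$ occurs and the first condition fails, $w\{j\in I:|Z_j|>z\}>w(I)/2$. Because the other two fail,

$$
w\{j\in I:Z_j>z-\delta\}\ge w\{j\in I:|Z_j|>z\}>w(I)/2 .
$$

Then $A^+$ occurs, which contradicts the definition of $F$.

Given $Z_a>z$, the first condition has probability at most $4e^{-\theta^2z^2/8}$. This follows from (A6), Lemma A2 and Markov's inequality; the condition is void if $I^c$ is empty. The second has probability at most $e^{-z^2/8}$ by (A1). The third has probability at most $6/z$ by (A6), Lemma A5 and the choice of $\delta$.

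For large $z$, the sum of the three bounds is at most $7/z$. Thus (A5) gives $\Pr(F)\le14u/z$. Combining this with (A7),

$$
\Pr(A)\le u\big\{e^{\delta(z+1)}+14/z\big\}.
$$

Since $\delta(z+1)=O\{(\log z)^{3/2}/z\}$, the first assertion follows. For the second, use equal weights and the lower bound $\ell_2(m,k,u)\ge u$. $\square$

## A4. General Order Statistics

**Proof of Theorem 4.** We treat both values of $s$ together, with the corresponding $E_i$ and $\rho_{ij}$ from Appendix A1. Let $N=\sum_i\mathbf 1_{E_i}$. Since $\mathbb EN=mu$,

$$
mu-k\Pr(N\ge k)=\mathbb E\{N-k\,\mathbf 1(N\ge k)\}\ge\Pr(N\notin\{0,k\}).\tag{A8}
$$

This gives $c_s(m,k)\le m/k$.

For the lower bound, put $q=\lfloor m/k\rfloor$. Take $q$ independent statistics and repeat each at least $k$ times. Then $\Pr(N\ge k)=1-(1-u)^q$, so $c_s(m,k)\ge q$. This proves the "if" part of the first statement and the "only if" part of the second. The "if" part of the second follows from Theorems 1 and 3.

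It remains to show that $c_s(m,k)=m/k$ forces $k$ to divide $m$. Take a sequence of levels $u\to0$ and correlation matrices along which $\Pr(N\ge k)/u\to m/k$. Then $z\to\infty$, and (A8) gives

$$
\Pr(N\notin\{0,k\})=o(u).\tag{A9}
$$

Pass to a subsequence along which every $z\rho_{ij}$ converges in $[0,\infty]$. Declare $i$ and $j$ equivalent when the limit is finite. By the triangle inequality, this is an equivalence relation. We show that each class has exactly $k$ elements.

Fix a class $J$ and an index $a\in J$. There is a constant $\lambda>0$ such that, far enough along the sequence, $|n_j-n_a|\le\lambda/z$ for all $j\in J$, after sign changes in the two-sided case. Write

$$
Z_j=\beta_jZ_a+\zeta_j,\qquad\beta_j\ge1-\frac{\lambda^2}{2z^2},
$$

where $(\zeta_j)_{j\in J}$ is independent of $Z_a$ and $\operatorname{var}(\zeta_j)\le\lambda^2/z^2$. Put $\kappa=\lambda^2+\lambda\sqrt{2m}$, and consider the event

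$$
D=\Big\{Z_a>z+\kappa/z,\ \ \max_{j\in J}|\zeta_j|\le\lambda\sqrt{2m}/z\Big\}.
$$

Chebyshev's inequality, independence and (A1) give

$$
\Pr(D)\ge\tfrac12\bar\Phi(z+\kappa/z)\ge\{e^{-\kappa}/4+o(1)\}\,u .
$$

Once $z^2\ge\kappa$, every $j\in J$ satisfies on $D$

$$
Z_j>\Big(1-\frac{\lambda^2}{2z^2}\Big)\Big(z+\frac\kappa z\Big)-\frac{\lambda\sqrt{2m}}{z}\ge z .
$$

For $j\notin J$, Lemma A2 gives $\Pr(D\cap E_j)\le\Pr(E_a\cap E_j)=o(u)$. Hence

$$
\Pr(N=|J|)\ge\{e^{-\kappa}/4+o(1)\}\,u .
$$

By (A9), $|J|=k$. The classes partition $\{1,\ldots,m\}$, so $k$ divides $m$. $\square$
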